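# A Classification of Limit Functions on a Fatou Component in non-Autonomous Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comerford and Staniszewski constructed a bounded sequence of quadratic polynomials with a Fatou component on which every Schlicht function is a limit function. We show that two quadratic polynomials suffice. We also show that the component can be any Carathéodory domain compactly contained in the unit disc, and no other domain. We then determine, up to a conformal change of coordinate, all families of holomorphic functions which occur among the limit functions on one bounded Fatou component. In the univalent case we determine exactly which families form the whole set of limit functions. The proofs use flows of holomorphic vector fields in place of quasiconformal surgery.

## 1. Introduction

When a single polynomial is iterated, the limit functions on a bounded Fatou component are constant unless the component is eventually mapped to a Siegel disc. In that case they form finitely many circles. Comerford and Staniszewski [CS] showed that much more can happen when the polynomial may change at every step. Our purpose is to sharpen their theorem and to determine how much more can happen.

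### 1.1. Non-Autonomous Iteration

Fix $d\ge2$. A *compact family* is a closed set of polynomials of degrees between $2$ and $d$ whose coefficients are bounded and whose leading coefficients are bounded away from $0$. It has an *escape radius* $\rho$, meaning that $|p(z)|\ge2|z|$ for all its members $p$ and all $|z|\ge\rho$. A sequence $\{P_m\}_{m\ge1}$ is *bounded* if it lies in a compact family. We write $Q_m=P_m\circ\dots\circ P_1$.

We use the following standard facts (see [FS] and [CS, §1.1]). The set $\mathcal K$ of points with bounded orbit is compact and has connected complement. The bounded Fatou components are the components of $\operatorname{int}\mathcal K$. The map $Q_m$ sends each of them properly onto a bounded Fatou component of the shifted sequence $\{P_{m+k}\}_{k\ge1}$.

For such a component $V$, let $\operatorname{Lim}(V)$ be the set of locally uniform limits on $V$ of subsequences of $\{Q_m\}$.

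### 1.2. The Schlicht Class

Let $\mathcal S$ be the class of univalent functions on the unit disc $\mathbb D$ with $f(0)=0$ and $f'(0)=1$. The main theorem of [CS] gives a bounded sequence of quadratic polynomials and a bounded Fatou component $V\ni0$ with $\mathcal S\subset\operatorname{Lim}(V)$. There, $V$ is known only to contain a small neighbourhood of $0$.

The *hull* $K$ of a bounded domain $V$ is the union of $\overline V$ with the bounded components of $\mathbb C\setminus\overline V$. We call $V$ a *Carathéodory domain* if it is a component of $\operatorname{int}K$. Such domains are simply connected, and they include all Jordan domains.

#### Statement of the Main Theorems

**Theorem 1.1.** *Let $V$ be a Carathéodory domain and let $R>0$. There are two quadratic polynomials $P,\tilde P$, differing by a constant, and a sequence with every $P_m\in\{P,\tilde P\}$, such that $V$ is a Fatou component and every univalent function $V\to\mathrm D(0,R)$ belongs to $\operatorname{Lim}(V)$.*

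**Corollary 1.2.** *A domain $V\subset\mathbb D$ is a bounded Fatou component of some bounded sequence with $\mathcal S\subset\operatorname{Lim}(V)$ if and only if $V$ is a Carathéodory domain and $\overline V\subset\mathbb D$. In that case two quadratic polynomials suffice.*

Thus $V=\mathrm D(0,r)$ is possible for every $r<1$ but not for $r=1$. Clearly one polynomial does not suffice.

Next we remove the assumption of univalence. Let $\mathcal B_d$ be the set of non-constant locally uniform limits on $\mathbb D$ of sequences $b_n\circ\dots\circ b_1$, where each $b_n$ is a Blaschke product of degree between $1$ and $d$.

**Theorem 1.3.** *For a family $\mathcal F$ of holomorphic functions on $\mathbb D$, the following are equivalent.*

1. *There are a bounded sequence, a bounded Fatou component $V$ and a conformal isomorphism $\psi:\mathbb D\to V$ with $\mathcal F\subset\operatorname{Lim}(V)\circ\psi$.*
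2. *There are $B\in\mathcal B_d$ and $R>0$ such that every member of $\mathcal F$ has the form $\varphi\circ B$, with $\varphi:\mathbb D\to\mathrm D(0,R)$ univalent or constant.*

In particular, all non-constant limit functions on one component have the same fibres. So no component carries both $z$ and $z^2$ as limit functions near $0$.

Finally we consider the whole set of limit functions. Give the space $\mathcal O(V)$ of holomorphic functions on $V$ a metric $\operatorname{dist}$ of locally uniform convergence. A non-empty compact set $\Phi\subset\mathcal O(V)$ is *chain transitive* if there is a compact family $\mathcal P$ with the following property. For all $f,g\in\Phi$ and $\varepsilon>0$, there are $n\ge1$, functions $f=f_0,f_1,\dots,f_n=g$ in $\Phi$, and $p_1,\dots,p_n\in\mathcal P$ such that
$$\operatorname{dist}(p_i\circ f_{i-1},f_i)<\varepsilon\qquad(1\le i\le n).$$
We call this an *$\varepsilon$-chain*.

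**Theorem 1.4.**

1. *Let $\Phi$ be a family of univalent or constant functions on a domain $V$. Then $V$ is a bounded Fatou component of a bounded sequence with $\operatorname{Lim}(V)=\Phi$ if and only if $V$ is a Carathéodory domain and $\Phi$ is chain transitive.*
2. *For every bounded Fatou component $V$ and conformal isomorphism $\psi:\mathbb D\to V$, we have $\operatorname{Lim}(V)\circ\psi=\Phi\circ B$, where $B\in\mathcal B_d$ and $\Phi$ is a chain transitive family of univalent or constant functions on $\mathbb D$. Conversely, every such set $\Phi\circ B$ arises in this way, provided that $\Phi$ contains a constant or $B$ is a finite Blaschke product.*

Theorems 1.3 and 1.4(1) have no exceptional cases. Theorem 1.4(2) has one: if $B$ has infinite degree and $\Phi$ contains no constant, we do not decide whether $\Phi\circ B$ can be the *whole* set of limit functions.

The proofs rest on one observation. The vector fields whose flows can be approximated by our compositions form a closed Lie algebra, and this algebra turns out to contain every holomorphic field. This gives the Implementation Lemma, from which Theorem 1.1 follows quickly. The other theorems need an induction with two phases:

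- Phase I moves through a chain transitive family while staying close to it, and makes points near the boundary of the component escape.
- Phase II inserts one prescribed Blaschke factor exactly.

### 1.3. Related Results

The closest earlier work is [CS]. From it we take the idea of composing many maps close to the identity, using iterates which return to the identity on a Siegel disc.

Our Control Lemma is a one-variable form of the method of Andersén and Lempert [AL] and Forstnerič and Rosay [FR]. Flows in the closure of a holomorphic pseudogroup, and the approximation of conformal germs, appear in the work of Nakai [Nak] and Loray [Lor]. There inverses are available, which is not so here.

Associating Blaschke products to an orbit of Fatou components is standard for wandering domains [BEFRS]. The members of $\mathcal B_d$ are themselves Blaschke products [Fer, KMR]. Wandering domains of transcendental functions with prescribed shape and internal dynamics are constructed in [BT] and [EMR]. The device in Phase II of interpolating at critical values and then lifting is close to [EMR, §3]. Those constructions take their approximating maps from Runge's theorem, whereas ours must be compositions of polynomials of bounded degree. The description of $\omega$-limit sets by chains goes back to Bowen [Bow].

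## 2. Background

### 2.1. Carathéodory Domains

Let $V$ be a Carathéodory domain with hull $K$, and fix $z_0\in V$. Let $G_K$ be the Green's function of $\hat{\mathbb C}\setminus K$, extended by $0$ on $K$. For $0<s<\infty$, the Jordan domains $D_s=\{G_K<1/s\}$ decrease to $K$. Their kernel with respect to $z_0$, as $s\to\infty$, is $D_\infty:=V$.

Let $\sigma_s:D_s\to\mathbb D$ be the Riemann map with $\sigma_s(z_0)=0$ and $\sigma_s'(z_0)>0$, and put $\tau_s=\sigma_\infty^{-1}\circ\sigma_s:D_s\to V$. The Carathéodory kernel theorem [Pom, Theorem 1.8] gives the following.

**Lemma 2.1.** *As $s\to\infty$, we have $\sigma_s\to\sigma_\infty$ and $\tau_s\to\mathrm{id}$ locally uniformly on $V$, and $\sigma_s^{-1}\to\sigma_\infty^{-1}$ locally uniformly on $\mathbb D$. The restriction $\tau_s|_K$ depends continuously on $s<\infty$.*

We shall often use the fact that if $v$ is univalent on $D$ and $D'\Subset D$, then every function sufficiently close to $v$ in $\mathcal O(D)$ is univalent on $D'$.

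### 2.2. Blaschke Products

**Lemma 2.2** ([EKS, Theorem 3.1]; see also [You, Theorem 2.3]). *Every finite Blaschke product $b$ can be written as $p\circ\ell$, where $p$ is a polynomial of the same degree, $\{|p|=1\}$ is an analytic Jordan curve, and $\ell$ maps $\mathbb D$ conformally onto $\{|p|<1\}$.*

Here $\ell$ extends univalently to a neighbourhood of $\overline{\mathbb D}$. After an affine change of variable, $p$ is monic and $\ell(0)=0$. Then $\ell(\overline{\mathbb D})$ is a continuum of capacity $1$ containing $0$. Hence it lies in $\overline{\mathrm D}(0,4)$, as do the zeros of $p$.

**Lemma 2.3.** *Suppose $B\in\mathcal B_d$ is not an automorphism of $\mathbb D$. If $B$ is a finite Blaschke product, it is a finite composition of Blaschke products of degrees in $[2,d]$. Otherwise $B=\lim b_j\circ\dots\circ b_1$ with every $\deg b_j\in[2,d]$.*

*Proof.* Write $B=\lim B_n$ with $B_n=b_n\circ\dots\circ b_1$. By normality $B=T_n\circ B_n$, where $T_n$ is a non-constant limit of the maps $b_k\circ\dots\circ b_{n+1}$. If $\deg b_k=1$ for all $k>n$, then $T_n$ is an automorphism. If there is no such $n$, then $\deg B_n\to\infty$ and $B$ has unbounded valence. In both cases, absorb the factors of degree $1$ into neighbouring factors. ∎

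## 3. The Implementation Lemma

### 3.1. Setup

Let $K$ be the hull of a Carathéodory domain. A *state* is a function univalent on some neighbourhood of $K$. We regard states as elements of $C(K)$, and distances between them are measured in the supremum norm $\|\cdot\|$ on $K$. A *word* in a compact family is a finite, possibly empty, string of its members, identified with their composition.

Fix a compact family and an open set $\mathcal N\subset C(K)$. A word $G$ is *valid* for a state $u$ if $G\circ u$ is a state and $G'\circ u\in\mathcal N$ for every non-empty initial segment $G'$ of $G$. Put
$$\operatorname{Reach}(u)=\text{the closure in }C(K)\text{ of }\{G\circ u: G\text{ is valid for }u\},$$
and write $u\leadsto v$ if $v\in\operatorname{Reach}(u)$.

A word which is valid for $v$ is univalent near $v(K)$. It is therefore valid for all states close to $v$, and its output depends continuously on its input. Concatenating words, we obtain
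$$v\text{ a state and }u\leadsto v\quad\Longrightarrow\quad\operatorname{Reach}(v)\subset\operatorname{Reach}(u).\tag{3.1}$$

Let $\Omega$ be a domain and let $\mathcal U\subset C(K)$ be an open set of maps with values in $\Omega$. We regard $X\in\mathcal O(\Omega)$ as a vector field with real-time flow $X_t$, and set $[X,Y]=XY'-YX'$. Call $X$ *available* if $u\leadsto X_T\circ u$ whenever $u$ is a state, $T\in\mathbb R$, and $X_t\circ u$ is defined and lies in $\mathcal U$ for all $t$ between $0$ and $T$.

**Lemma 3.1 (The Control Lemma).**

1. *The available fields form a closed real Lie subalgebra of $\mathcal O(\Omega)$.*
2. *Suppose all fields are available. Let $(u_t)_{0\le t\le1}$ be a continuous path of univalent functions on a domain $D\supset K$, with every $u_t|_K\in\mathcal U$. Then $u_0\leadsto u_1$.*

*Proof.* (1) Real multiples of available fields are available. So are limits, by the continuous dependence of flows on fields. For available $X,Y$, put
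$$\gamma_s=Y_s\circ X_s\qquad\text{or}\qquad\gamma_s=Y_{-\sqrt s}\circ X_{-\sqrt s}\circ Y_{\sqrt s}\circ X_{\sqrt s}.$$
Then $\gamma_s=\mathrm{id}+sZ+o(s)$ locally uniformly as $s\to0^+$, with $Z=X+Y$ or $Z=[X,Y]$ respectively.

Suppose $Z_t\circ u\in\mathcal U$ for $0\le t\le T$. By the convergence of Euler's method,
$$\max_{0\le k\le n}\|\gamma_{T/n}^{\circ k}\circ u-Z_{kT/n}\circ u\|\to0.$$
Each constituent flow of $\gamma_{T/n}$ moves points by $O(n^{-1/2})$. For large $n$ the whole broken trajectory therefore lies in $\mathcal U$, and (3.1) gives $u\leadsto\gamma_{T/n}^{\circ n}\circ u$. Letting $n\to\infty$ gives $u\leadsto Z_T\circ u$. Negative $T$ is handled by applying the same argument to $-Z$.

(2) Choose Jordan domains with $K\subset D'\Subset D''\Subset D$. A sufficiently fine polygon inscribed in the path consists of functions which are univalent on $D''$ and lie in $\mathcal U$. So we may assume that $u_t=u_0+tw$ on $D''$. Put $Z^t=w\circ u_t^{-1}$, so that $\partial_tu_t=Z^t\circ u_t$.

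Let $\eta>0$. For each $t$, Runge's theorem on the closed Jordan domain $u_t(\overline{D'})$ gives a polynomial $X$ with $|X\circ u_t-w|<\eta$ on $\overline{D'}$. This inequality persists for nearby $t$. Hence there are polynomials $X^t$, piecewise constant in $t$, with $|X^t-Z^t|<\eta$ on $u_t(\overline{D'})$.

There are $r,C>0$, independent of $\eta$, such that for all $t$ and all $z\in K$ the disc $\mathrm D(u_t(z),r)$ lies in $u_t(D')$ and $|(Z^t)'|\le C$ on it. Let $v_t$ solve $\partial_tv_t=X^t\circ v_t$ with $v_0=u_0$. If $\eta e^C<r$, Gronwall's inequality gives $\|v_t-u_t\|\le\eta e^C$. For small $\eta$, the path $v_t$ thus lies in $\mathcal U$ and follows finitely many available flows. So $u_0\leadsto v_1$, and we let $\eta\to0$. ∎

### 3.2. Statement and Proof of the Implementation Lemma

**Lemma 3.2 (The Implementation Lemma).** *For every $R>0$ there are quadratic polynomials $P,\tilde P$, differing by a constant, and a Jordan domain $W\supset\mathrm D(0,R)$ with the following properties.*

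1. *$\overline W$ lies in a Siegel disc of $P$, and $P(W)=W$.*
2. *For any $K$ as above and any states $u,v$ with values in $W$, there are words $G$ in $\{P,\tilde P\}$ for which $G\circ u$ is a state arbitrarily close to $v$.*

By (1), we may begin with any number of copies of $P$. The words in (2) can therefore be taken as long as we wish.

*Proof.* After an affine conjugacy, it is enough to find some $W$, of any size.

**Step 1: Choice of the polynomials.** The map $z^2+\alpha-\alpha^2$ fixes $\alpha$ with multiplier $2\alpha$. By Siegel's theorem [CG, Chapter II], it has a Siegel disc about $\alpha$ for uncountably many $\alpha$ with $|\alpha|=\frac12$. So for some $r>0$, the set $A$ of those $\alpha$ whose Siegel disc contains $\mathrm D(\alpha,r)$ is uncountable.

Choose a non-isolated point $\alpha\in A$, with polynomial $P$ and Siegel disc $U$. Let $h:\mathbb D\to U$ be conformal, with $P(h(\zeta))=h(2\alpha\zeta)$. Put $W=h(\mathrm D(0,r_1))$, with $r_1<1$ so small that $W\subset\mathrm D(\alpha,r/2)$. Now choose $\tilde\alpha\in A\cap W$ with $\tilde\alpha\ne\alpha$, and define $\tilde P,\tilde U,\tilde h$ in the same way. Then $W\subset\tilde U$, and $\tilde P-P$ is a non-zero constant.

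**Step 2: A field which is not quadratic.** Take $\mathcal N=C(K)$ and $\Omega=W$, and let $\mathcal U$ consist of all continuous maps $K\to W$. Let $\mathfrak g$ be the algebra of available fields, written in the coordinate $\zeta\in\mathrm D(0,r_1)$.

Every rotation of a Siegel disc, in its linearizing coordinate, is a locally uniform limit of iterates. Applied to $P$, this shows that $\mathfrak g$ is invariant under $X(\zeta)\mapsto e^{-i\theta}X(e^{i\theta}\zeta)$. Applied to $\tilde P$, it shows that $\mathfrak g$ contains the field $Y=\sum a_k\zeta^k$ generating the rotations of $\tilde U$. This field satisfies $YM'=iM$, where $M=\tilde h^{-1}\circ h$. Its only zero is $\tilde\zeta=h^{-1}(\tilde\alpha)\ne0$, so $a_0\ne0$.

We claim that $a_n\ne0$ for some $n\ge3$. First note that $h$ cannot be continued analytically across any point of $\partial\mathbb D$. Otherwise the functional equation would continue it to a larger disc, and the iterates of $P$ would be bounded near $\partial U$, which lies in the Julia set. The same holds for $\tilde h$.

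If $Y$ had degree at most $2$, then $Y=ix(1+\mu x)$ with $x=\zeta-\tilde\zeta$. So $M$ would be a constant multiple of $x/(1+\mu x)$, hence a Möbius map. We would have $h=\tilde h\circ M$ on the connected set $\mathbb D\cap M^{-1}(\mathbb D)$. If these two discs were different, one would contain a boundary point of the other, and $h$ or $\tilde h$ could be continued. Hence $U=\tilde U$. But then the bounded set $U$ is invariant under translation by $\tilde P-P$, which is impossible. This proves the claim.

**Step 3: All fields are available.** Let $X=\sum c_k\zeta^k\in\mathfrak g$, with $c_k=0$ for $k<0$, and let $j\ge1$. Integrating $e^{-i\theta}X(e^{i\theta}\zeta)$ against real multiples of $\cos(j\theta-\theta_0)$ gives
$$w\,c_{1+j}\,\zeta^{1+j}+\overline w\,c_{1-j}\,\zeta^{1-j}\in\mathfrak g\qquad\text{for all }w\in\mathbb C.\tag{3.2}$$
Applied to $Y$, this gives $\mathbb C\zeta^n\subset\mathfrak g$ and $a_0+a_2\zeta^2\in\mathfrak g$. If $\mathbb C\zeta^k\subset\mathfrak g$ with $k\ge3$, then
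$$[a_0+a_2\zeta^2,\zeta^k]=ka_0\zeta^{k-1}+(k-2)a_2\zeta^{k+1}\in\mathfrak g,$$
and (3.2) with $j=k-2$ gives $\mathbb C\zeta^{k-1}\subset\mathfrak g$.

Descending in this way, we obtain $\mathbb C\zeta^3$ and $\mathbb C\zeta^2$. Then (3.2) for $Y$ with $j=1$ gives the constants. The relations $[1,\zeta^2]=2\zeta$ and $[\zeta^2,\zeta^k]=(k-2)\zeta^{k+1}$ give the remaining monomials. Since $\mathfrak g$ is closed, it contains every field.

**Step 4: Paths.** The univalent maps $\mathbb D\to W$ form a path connected set. Indeed, first deform $f$ to $f(t_0\zeta)$ with $t_0$ small. Then deform this, through the maps $f(0)+t^{-1}(f(tt_0\zeta)-f(0))$, to an affine map with small image. Any two such affine maps can be joined within $W$.

For large $s$, both $u$ and $v$ map $D_s$ univalently into $W$. Transferring the path by $\sigma_s$ and applying the Control Lemma gives $u\leadsto v$. ∎

## 4. Phase I

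### 4.1. Setup and the Hub and Tour Lemmas

Let $V$ be a Carathéodory domain with hull $K$. Let $\Phi\subset\mathcal O(V)$ consist of univalent or constant functions and be chain transitive for the family $\mathcal P$.

An *exact orbit* is an infinite sequence $(f_n,p_n)$ with $f_n\in\Phi$, $p_n\in\mathcal P$ and $f_n=p_n\circ f_{n-1}$. Taking limits of first steps of $\varepsilon$-chains shows that every $f\in\Phi$ begins an exact orbit. In particular, $\Phi$ is uniformly bounded by an escape radius for $\mathcal P$.

Call $g\in\Phi$ *recurrent* if some exact orbit has $f_0=g$ and $f_{n_k}\to g$ for some $n_k\to\infty$. The exact orbits form a compact shift-invariant space. By Birkhoff's recurrence theorem, the closure of every exact orbit therefore contains a recurrent function. A *hub* is a member of $\Phi$ which is constant or recurrent.

Fix $R\ge5$ such that $\mathrm D(0,R-1)$ contains $K$ and the values of all members of $\Phi$. Take $P,\tilde P,W$ from the Implementation Lemma. Let $\mathcal P_0$ be the compact family consisting of

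- the polynomials $P+a$ and $\tilde P+a$ with $|a|\le1$, and
- the monic polynomials of degrees in $[2,d]$ with all zeros in $\overline{\mathrm D}(0,4)$.

Let $\rho$ be an escape radius for $\mathcal P_0$ with $W\subset\mathrm D(0,\rho)$.

Words in $\mathcal P_0$ can be run on a small scale without making their coefficients large. Let $G=p_n\circ\dots\circ p_1$ be such a word, and let $|c|\le R$ and $0<\delta\le1$. Put $\delta_0=\delta$ and $\delta_i=\delta_{i-1}^{\deg p_i}$, and define $\hat p_i$ by
$$\hat p_i(c+\delta_{i-1}z)=c+\delta_ip_i(z).$$
Then $\hat p_i$ has the same leading coefficient as $p_i$. The other coefficients of $\hat p_i-c$, in powers of $z-c$, are no larger than those of $p_i$. The *rescaled word* $\hat G=\hat p_n\circ\dots\circ\hat p_1$ satisfies $\hat G(c+\delta z)=c+\delta_nG(z)$. Since $\rho$ is an escape radius,
$$|G(z)|\le\rho\quad\Longrightarrow\quad|\hat G'(c+\delta z)-c|\le\rho\delta\ \text{ for every initial segment }\hat G'.\tag{4.1}$$

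Now fix a compact family $\mathcal P^*$, with escape radius $\rho^*$, which contains

- $\mathcal P_0$ and all possible $\hat p_i$;
- the maps $c'+k(z-c)+(z-c)^2$ with $|c|,|c'|\le R$ and $k\in\{1,2\}$;
- a neighbourhood of each member of $\mathcal P$ among polynomials of the same degree.

All words in this section are in $\mathcal P^*$. Given a non-empty compact set $E\subset V$ and $\varepsilon>0$, we use
$$\mathcal N=\{u\in C(K):\ \sup_E|u-f|<\varepsilon\text{ for some }f\in\Phi\}.$$
By equicontinuity and Lemma 2.1, there is $s_0$ such that $|f\circ\tau_s-f|<\varepsilon/2$ on $E$ for all $f\in\Phi$ and $s\ge s_0$. Note that $\mathcal P^*$ does not depend on $E$ or $\varepsilon$.

**Lemma 4.1 (The Hub Lemma).** *Let $g$ be a hub and let $s\ge s_0$. There is $\delta>0$ such that $u\leadsto v$ for all states $u,v$ within $\delta$ of $g\circ\tau_s$.*

*Proof.* **Case 1: $g$ is a constant $c$.** Take $\delta=2^{-k}$ so small that $\rho\delta<\varepsilon$ and $e^{3\delta}-1<\min(\varepsilon,1)$. The states
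$$u^*=(u-c)/\delta,\qquad v^*=\delta^{-1}\log(1+v-c)$$
have modulus at most $2$ on $K$. Choose words $G$ in $\{P,\tilde P\}$, of lengths $n\to\infty$, for which the states $G\circ u^*$ tend to $v^*$. We may assume that $\|G\circ u^*\|\le3$. With $N=k(2^n-1)$, we have
$$\hat G\circ u=c+2^{-N}\delta\,G\circ u^*,$$
and $\hat G$ is valid for $u$ by (4.1).

Now apply $N$ times the map $q(z)=c+2(z-c)+(z-c)^2$. It is univalent on $\mathrm D(c,1)$ and satisfies $q^{\circ i}(c+x)=c+(1+x)^{2^i}-1$. All intermediate values are within $e^{3\delta}-1$ of $c$, so the combined word is valid. Its output is
$$c+\bigl(1+2^{-N}\delta\,G\circ u^*\bigr)^{2^N}-1\ \longrightarrow\ c+e^{\delta v^*}-1=v.$$

**Case 2: $g$ is univalent and recurrent.** Let $(f_n,p_n)$ be the corresponding exact orbit. Put $F_n=p_n\circ\dots\circ p_1$, $\Omega=g(V)$ and $w=g\circ\tau_s$. Each $f_n=F_n\circ g$ is non-constant and hence univalent. So every $F_n$ is univalent on $\Omega$, and $F_{n_k}\to\mathrm{id}$ there. Put
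$$\mathcal U=\{u\in C(K):\ u(K)\subset\Omega,\ \sup_E|u-w|<\eta\}.$$
Here $\eta$ is chosen so small that $|f\circ g^{-1}\circ u-f\circ\tau_s|<\varepsilon/2$ on $E$ for all $f\in\Phi$ and $u\in\mathcal U$. Then $F_n\circ u=f_n\circ g^{-1}\circ u\in\mathcal N$ for all $u\in\mathcal U$ and all $n$.

*The fields $Y=a+bz$ and $Y=a/p_1'$ are available for all $a,b\in\mathbb C$.* By subdividing time, we may assume that $|T|$ is small. Then $p_1\circ Y_T$ is a polynomial in $\mathcal P^*$: it is either $p_1$ composed with an affine map near the identity, or $p_1+aT$. The word
$$p_{n_k}\circ\dots\circ p_2\circ(p_1\circ Y_T)$$
is valid for $u$, because its initial segments send $u$ to the states $F_n\circ Y_T\circ u$. Its output tends to $Y_T\circ u$.

*All fields are available.* Let $\mathfrak h$ be the closed complex subspace of those $X$ for which every complex multiple of $X$ is available. Taking brackets with affine fields shows that $\mathfrak h$ is invariant under $X\mapsto X'$ and under the operators
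$$L_{c,j}X=(z-c)X'+jX.$$
It contains $1/p_1'$, a non-zero rational function which vanishes at $\infty$ and has no poles in $\Omega$.

The operator $L_{c,j}$ multiplies $(z-c)^n$ by $n+j$. It also raises by one the order of every pole other than $c$, creates no new poles, and preserves vanishing at $\infty$. Products of these operators therefore remove all poles but one, and then isolate a single term $(z-c)^{-k}$ with $c\notin\Omega$ and $k\ge1$. Differentiating, we see that $\mathfrak h$ contains $(z-c)^{-k}\,\mathbb C[(z-c)^{-1}]$. This space is dense in $\mathcal O(\Omega)$ by Runge's theorem, since $\Omega$ is simply connected.

*Nearby states are joined by paths.* Choose $r_0<r_1<1$ such that
$$|w\circ\sigma_\infty^{-1}(r\sigma_\infty)-w|<\eta/3\quad\text{on }E\qquad(r_0\le r\le1),$$
and put $V_1=\sigma_\infty^{-1}(\mathrm D(0,r_1))$. Choose $\delta<\eta/3$ so small that every function holomorphic near $K$ and within $\delta$ of $w$ is univalent on $V_1$ and maps $K$ into $\Omega$.

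Let $u$ be a state within $\delta$ of $w$. For $t$ large, put $\kappa_r=\sigma_t^{-1}(r\sigma_t)$. Using Lemma 2.1, we can choose $t$ so that

- $u$ and $w$ map $D_t$ univalently into $\Omega$;
- $\kappa_{r_0}(D_t)\subset V_1$;
- $\kappa_r(E)\subset V$ and $|w\circ\kappa_r-w|<\eta/2$ on $E$, for $r_0\le r\le1$.

The three paths
$$u\circ\kappa_r,\qquad((1-x)u+xw)\circ\kappa_{r_0},\qquad w\circ\kappa_r\qquad(r_0\le r\le1,\ 0\le x\le1)$$
consist of univalent functions on $D_t$, lie in $\mathcal U$, and together join $u$ to $w$. The Control Lemma gives $u\leadsto w$ and $w\leadsto u$. The same holds for $v$, so $u\leadsto v$. ∎

Constants are limits of states. So (3.1) and the Hub Lemma give the following, for any state $u$ and hub $g$:
$$u\leadsto g\circ\tau_s\quad\Longrightarrow\quad\operatorname{Reach}(u)\text{ contains every state and constant within }\delta\text{ of }g\circ\tau_s.\tag{4.2}$$

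**Lemma 4.2 (The Tour Lemma).** *Let $u$ be a state. If $u\leadsto f\circ\tau_s$ for one $f\in\Phi$ and one $s\ge s_0$, then this holds for all $f\in\Phi$ and all $s\ge s_0$.*

*Proof.* First fix $s$. The set $A=\{f\in\Phi:u\leadsto f\circ\tau_s\}$ is closed and non-empty.

Suppose that $f\in A$, $p\in\mathcal P$ and $p\circ f\in\Phi$. We claim that $p\circ f\in A$. If $f$ is univalent, the word $p$ is valid for $f\circ\tau_s$, and we use (3.1). If $f=c$ is constant, apply $p(c)+(z-c)+(z-c)^2$ to states of $\operatorname{Reach}(u)$ tending to $c$. This proves the claim.

Thus an exact orbit which starts in $A$ stays in $A$. Its closure contains a hub, which is an interior point of $A$ relative to $\Phi$ by (4.2). The same applies to the tail of the orbit. So every such orbit meets the interior of $A$ at some time $n\ge1$.

Suppose there is $f^*\in\Phi\setminus A$. Take $\varepsilon_k$-chains from $A$ to $f^*$ with $\varepsilon_k\to0$. Discard initial portions, so that only the first term of each chain lies in $A$. If the lengths are bounded along a subsequence, a limit of the chains and the claim give $f^*\in A$. Otherwise a diagonal limit is an exact orbit starting in $A$. It meets the interior of $A$ at some time $n\ge1$, so infinitely many of the chains have their $n$th term in $A$. Both alternatives are contradictory. Hence $A=\Phi$.

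Finally, fix a hub $g$. The set of $s\ge s_0$ with $u\leadsto g\circ\tau_s$ is non-empty and closed. It is open in $[s_0,\infty)$ by (4.2) and Lemma 2.1, so it is all of $[s_0,\infty)$. Now apply the first part for each $s$. ∎

### 4.2. Statement and Proof of Phase I

**Lemma 4.3 (Phase I).** *Let $g,s,\delta$ be as in the Hub Lemma, and let $u$ be a polynomial which is a state within $\delta$ of $g\circ\tau_s$. Let $f\in\Phi$, $s'\ge s_0$ and $\delta'>0$, and let $\Delta$ be a disc centred on $\partial V$. Then there is a non-empty word $G$, valid for $u$, such that*

1. *$\sup_\Delta|G'\circ u|>\rho^*$ for some non-empty initial segment $G'$;*
2. *$\sup_E|G''\circ u-f|<\varepsilon$ for some non-empty initial segment $G''$;*
3. *$\|G\circ u-g\circ\tau_{s'}\|<\delta'$.*

*Proof.* Since $\partial V\subset\partial K$, we can choose $y\in\Delta\setminus K$. For small $\eta\ne0$, the function $w=u+\eta/(z-y)$ is a state within $\delta$ of $g\circ\tau_s$. So there are valid words $G_1$ with $G_1\circ u\to w$.

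Along this sequence, $\sup_\Delta|G_1\circ u|\to\infty$. Otherwise Montel's theorem would give a holomorphic function on $\Delta$ which agrees with $w$ on $V\cap\Delta$, although $w$ has a pole at $y$. Fix a non-empty $G_1$ which satisfies (1) and for which $u_1=G_1\circ u$ is still within $\delta$ of $g\circ\tau_s$.

If $f$ is univalent, put $v=f\circ\tau_s$. If $f$ is constant, it is a hub. In that case let $v$ be a state within $\varepsilon/2$ of $f$, and so close to $f$ that the Hub Lemma applies. In both cases, (4.2) and the Tour Lemma give $u_1\leadsto v\leadsto g\circ\tau_{s'}$.

Choose $H$ valid for $v$ with $\|H\circ v-g\circ\tau_{s'}\|<\delta'$. Then choose $G_2$ valid for $u_1$, with $G_2\circ u_1$ very close to $v$. The word $G=H\circ G_2\circ G_1$ has the required properties. ∎

## 5. Phase II

### 5.1. Setup and the Interpolation Lemma

In this section $K=\overline{\mathbb D}$, and $W$ and $\mathcal P_0$ are as in §4.1.

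**Lemma 5.1 (The Interpolation Lemma).** *Let $u,v$ be states with values in $W$, and let $Z\subset\mathbb D$ be finite. There are words $G_n$ in $\mathcal P_0$ such that $G_n\circ u\to v$ uniformly on a neighbourhood of $\overline{\mathbb D}$ and $G_n\circ u=v$ on $Z$.*

*Proof.* We apply the Implementation Lemma on a slightly larger closed disc $K'$, for which $u$ and $v$ are still states with values in $W$. Write $Z=\{z_1,\dots,z_k\}$. We may assume $k\ge1$.

Choose polynomials $q_j$ such that $q_j'(z_i)$ equals $u'(z_i)$ if $i=j$ and $0$ otherwise. For small $\eta>0$, the functions $v_j=u+\eta q_j$ are states with values in $W$. The matrix $\bigl(u'(z_i)/v_j'(z_i)\bigr)$ is the all-ones matrix minus $\frac{\eta}{1+\eta}I$, so it is invertible.

Choose non-empty words $H_1,\dots,H_k$ in $\{P,\tilde P\}$ successively, so that each $w_j=H_j\circ\dots\circ H_1\circ u$ is a state very close to $v_j$. Then the matrix $\bigl(1/w_j'(z_i)\bigr)$ is invertible. For small $a\in\mathbb C^k$,
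$$H^a=(H_k+a_k)\circ\dots\circ(H_1+a_1)$$
is a word in $\mathcal P_0$. The map $a\mapsto\bigl(H^a(u(z_i))\bigr)_i$ has Jacobian matrix $\bigl(w_k'(z_i)/w_j'(z_i)\bigr)$ at $0$, so it is locally invertible.

Now take words $F_n$ with $F_n\circ w_k\to v$ on $K'$. By Hurwitz's theorem there are points $y_{i,n}\to z_i$ with $F_n(w_k(y_{i,n}))=v(z_i)$. For large $n$, solve $H^{a(n)}(u(z_i))=w_k(y_{i,n})$ with $a(n)\to0$. The words $G_n=F_n\circ H^{a(n)}$ have the required properties. ∎

### 5.2. Statement and Proof of Phase II

**Lemma 5.2 (Phase II).** *Let $u$ be a state with values in $W$. Let $\beta$ and $b$ be finite Blaschke products with $\deg\beta\ge1$ and $2\le\deg b\le d$. There are non-empty words $G_n$ in $\mathcal P_0$, and holomorphic maps $\omega_n\to\mathrm{id}$ uniformly on a neighbourhood of $\overline{\mathbb D}$, such that*
$$G_n\circ u\circ\beta\circ\omega_n=b\circ\beta\quad\text{near }\overline{\mathbb D}.$$

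*Proof.* Write $b=p\circ\ell$ as in §2.2. Then $p\in\mathcal P_0$, and $\ell$ is a state with values in $W$. Let $Z$ be the set of critical values of $\beta|_{\mathbb D}$. Lemma 5.1 gives words $H_n$ with $H_n\circ u\to\ell$ and $H_n\circ u=\ell$ on $Z$. For large $n$, the maps $\chi_n=(H_n\circ u)^{-1}\circ\ell$ are defined on a fixed neighbourhood of $\overline{\mathbb D}$. They fix $Z$ pointwise and tend to the identity.

We solve $\beta\circ\omega_n=\chi_n\circ\beta$ with $\omega_n\to\mathrm{id}$. Near a non-critical point of $\beta$, we use a local inverse. Every critical point in $\overline{\mathbb D}$ lies in $\mathbb D$. Near such a point, choose a coordinate $t$ in which $\beta=z^*+t^m$, with $z^*\in Z$. Since $\chi_n(z^*+x)=z^*+xe_n(x)$ with $e_n\to1$, we can take
$$\omega_n(t)=t\,e_n(t^m)^{1/m}.$$

Cover $\overline{\mathbb D}$ by finitely many such neighbourhoods, whose overlaps stay away from the critical points. On the overlaps, a solution close to the identity is unique. So the local solutions agree for large $n$.

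With $G_n=p\circ H_n$, we obtain
$$G_n\circ u\circ\beta\circ\omega_n=p\circ H_n\circ u\circ\chi_n\circ\beta=p\circ\ell\circ\beta=b\circ\beta.\qquad∎$$

## 6. Proofs of the Main Theorems

### 6.1. The Necessary Conditions

**Lemma 6.1.** *Every bounded Fatou component $V$ of a bounded sequence is a Carathéodory domain, and $\operatorname{Lim}(V)$ is chain transitive. Moreover, the first assertion of Theorem 1.4(2) holds.*

*Proof.* Since $\mathcal K$ has connected complement, it contains the hull $K$ of $V$. So $V\subset\operatorname{int}K\subset\operatorname{int}\mathcal K$, and $V$ is a component of $\operatorname{int}K$.

Let $\{g_m\}$ be any uniformly bounded sequence of holomorphic functions with $\operatorname{dist}(P_m\circ g_{m-1},g_m)\to0$. We claim that its set of limit functions is chain transitive. Given limit functions $f$ and $g$, choose large $m<n$ with $g_m$ near $f$ and $g_n$ near $g$. Replace $g_m$ and $g_n$ by $f$ and $g$, and replace each intermediate term by a nearest limit function. By uniform continuity, this gives an $\varepsilon$-chain once $m$ is large and the two approximations are close enough. Taking $g_m=Q_m$ shows that $\operatorname{Lim}(V)$ is chain transitive.

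Put $\psi_0=\psi$, and let $\psi_m:\mathbb D\to Q_m(V)$ be conformal with $\psi_m(0)=Q_m(\psi(0))$. The $\psi_m$ are uniformly bounded. Each $b_m=\psi_m^{-1}\circ P_m\circ\psi_{m-1}$ is a Blaschke product of degree at most $d$ which fixes $0$. With $B_m=b_m\circ\dots\circ b_1$, we have
$$Q_m\circ\psi=\psi_m\circ B_m.$$

By the Schwarz lemma, $|B_m|$ decreases pointwise. If its limit is identically $0$, all limit functions are constant, and we take $B=\mathrm{id}$ and $\Phi=\operatorname{Lim}(V)\circ\psi$.

Otherwise choose $\zeta_0$ with $\lim|B_m(\zeta_0)|>0$, and rotate the $\psi_m$, $m\ge1$, so that $B_m(\zeta_0)>0$. All limit functions of $\{B_m\}$ then have the same modulus and the same non-zero value at $\zeta_0$. So $B_m\to B\in\mathcal B_d$.

Any limit $b$ of the $b_m$ satisfies $b\circ B=B$, so $b_m\to\mathrm{id}$. Since $P_m\circ\psi_{m-1}=\psi_m\circ b_m$, the claim applies to $g_m=\psi_m$. The set $\Phi$ of limit functions of $\{\psi_m\}$ is therefore chain transitive. Its members are univalent or constant by Hurwitz's theorem, and $\operatorname{Lim}(V)\circ\psi=\Phi\circ B$. ∎

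### 6.2. Two Polynomials

*Proof of Theorem 1.1.* Enlarge $R$ so that $K\subset\mathrm D(0,R)$, and take $P,\tilde P,W$ from the Implementation Lemma. Let $\{\varphi_j\}$ be a dense sequence of univalent maps $V\to W$ in which each term occurs infinitely often.

Starting from the identity, the Implementation Lemma lets us append non-empty words successively so that $Q_{m_j}$ is a state with values in $W$ and
$$\|Q_{m_j}-\varphi_j\circ\tau_j\|<1/j.$$
Since $Q_{m_j}(V)\subset W$, the domain $V$ lies in a bounded Fatou component $V'$. By Lemma 2.1, every univalent map $V\to W$ is a limit on $V$ of a subsequence of $\{Q_m\}$. By normality, every such map extends holomorphically to $V'$.

If $V'\ne V$, choose $x\in V'\cap\partial V$. For small $\eta\ne0$, a branch of $\eta\sqrt{z-x}$ maps $V$ univalently into $W$. Its extension to $V'$ would have a square with a simple zero at $x$, which is impossible. So $V'=V$. ∎

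*Proof of Corollary 1.2.* Limit functions are bounded by an escape radius. By the growth theorem, and by considering rotations of the Koebe function, $\mathcal S$ is uniformly bounded on $V$ exactly when $\overline V\subset\mathbb D$. Now apply Lemma 6.1 and Theorem 1.1. ∎

### 6.3. Prescribing the Limit Functions

*Proof of Theorem 1.4.* The necessary conditions are Lemma 6.1, so it remains to construct the sequences.

We use the notation of §4, and fix a hub $g$ and a compact exhaustion $\{E_j\}$ of $V$. Let $\mathcal N_j$ and $s_j$ be the set $\mathcal N$ and the number $s_0$ for $E=E_j$ and $\varepsilon=1/j$, with $s_j$ increasing. Let $\delta_j$ be given by the Hub Lemma for these data, reduced so that $\delta_j\le\frac12$ and $\rho\delta_j<1/j$. Choose sequences $f_j\in\Phi$ and $x_j\in\partial V$, every tail of which is dense. By the Implementation Lemma, we can begin with a word $Q_{m_1}$ which is a state within $\delta_1$ of $g\circ\tau_{s_1}$.

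**Part (1).** Suppose $Q_{m_j}$ is a state within $\delta_j$ of $g\circ\tau_{s_j}$. Append the word given by Phase I for $\mathcal N_j$, with
$$f=f_j,\qquad\Delta=\mathrm D(x_j,1/j),\qquad s'=s_{j+1},\qquad\delta'=\delta_{j+1}.$$
This defines $Q_{m_{j+1}}$ and continues the induction. The resulting sequence lies in $\mathcal P^*$, so it is bounded.

For $m_j<m\le m_{j+1}$ we have $Q_m\in\mathcal N_j$, and one of these $Q_m$ is within $1/j$ of $f_j$ on $E_j$. Hence $V\subset\operatorname{int}\mathcal K$, and the limit functions on $V$ are exactly the members of $\Phi$. Each disc $\mathrm D(x_j,1/j)$ contains an escaping point, so $\partial V$ misses $\operatorname{int}\mathcal K$. Thus $V$ is a Fatou component.

**Part (2), with $B$ a finite Blaschke product.** If $B$ is an automorphism, apply Part (1) to $\mathbb D$ and take $\psi=B$.

Otherwise, factor $B$ by Lemma 2.3 and apply Phase II, with $u=\mathrm{id}$, once for each factor. This gives a word $Q$ and a state $\psi$ with $Q\circ\psi=B$ near $\overline{\mathbb D}$. Follow $Q$ by the sequence which Part (1) gives for $\mathbb D$ and $\Phi$. Since $Q$ maps $\psi(\mathbb D)$ properly onto $\mathbb D$, the domain $\psi(\mathbb D)$ is a component of $Q^{-1}(\mathbb D)$. It is therefore a Fatou component, and its limit functions, composed with $\psi$, form the set $\Phi\circ B$.

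**Part (2), with $B$ of infinite degree and a constant $c\in\Phi$.** Use the data above with $V=\mathbb D$ and $g=c$. By Lemma 2.3, $B=\lim B_j$, where $B_j=b_j\circ\dots\circ b_1$ and $\deg b_j\in[2,d]$. Put $B_0=\psi_0=\mathrm{id}$.

Our induction hypothesis is that there are states $\psi_{j-1}$ and $u$ with $\|u-c\|<\delta_j$ and
$$Q_{m_j}\circ\psi_{j-1}=u\circ B_{j-1}\quad\text{near }\overline{\mathbb D}.$$
It holds for $j=1$.

First apply Phase II to the state $(u-c)/\delta_j$, with $\beta=B_{j-1}$ and $b=b_j$. Choose $n$ large, and put $\psi_j=\psi_{j-1}\circ\omega_n$. This is a state, as close to $\psi_{j-1}$ as we wish. Append the rescaled word $\hat G_n$, formed with centre $c$ and $\delta=\delta_j$. If it ends at time $m'$, then
$$Q_{m'}\circ\psi_j=u'\circ B_j\quad\text{near }\overline{\mathbb D},\qquad u'(z)=c+\eta z,\quad0<\eta\le\delta_j^2.$$
By (4.1),
$$\|Q_m\circ\psi_j-c\|<1/j\qquad(m_j<m\le m').\tag{6.1}$$

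Next choose a disc $N$ about $x_j$ on which this identity for $Q_{m'}\circ\psi_j$ holds and $|\psi_j-\psi_j(x_j)|<1/j$. Let $\Delta\subset B_j(N)$ be a disc centred at $B_j(x_j)\in\partial\mathbb D$. Append the word given by Phase I for $u'$, $\mathcal N_j$, $f_j$ and $\Delta$, with $s'=s_{j+1}$ and $\delta'=\delta_{j+1}$. This restores the induction hypothesis at a time $m_{j+1}$, and it gives
$$Q_m\circ\psi_j\in\mathcal N_j\circ B_j\qquad(m'<m\le m_{j+1}).\tag{6.2}$$
For one such $m$, the corresponding member of $\mathcal N_j$ is within $1/j$ of $f_j$ on $E_j$. Also, some point within $1/j$ of $\psi_j(x_j)$ escapes.

The bound on $\|\psi_{j+1}-\psi_j\|$ is at our disposal after stage $j$ is complete. We can therefore arrange that $\psi_j\to\psi$ uniformly on $\overline{\mathbb D}$, with $\|\psi-\mathrm{id}\|<\frac12$ and
$$\|Q_m\circ\psi-Q_m\circ\psi_j\|\le1/j\qquad(m\le m_{j+1}).$$
Then $\psi$ is non-constant, and so it is univalent on $\mathbb D$.

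For each compact $E\subset\mathbb D$, we have $B_j(E)\subset E_j$ for large $j$. Moreover $f\circ B_j\to f\circ B$ on $E$, uniformly in $f\in\Phi$. So (6.1) and (6.2) show that $\{Q_m\circ\psi\}$ is locally bounded and that its set of limit functions is exactly $\Phi\circ B$.

Finally, every point of $\psi(\partial\mathbb D)\supset\partial(\psi(\mathbb D))$ is a limit of escaping points. Hence $\psi(\mathbb D)$ is a Fatou component. ∎

*Proof of Theorem 1.3.* That (1) implies (2) follows from Lemma 6.1.

For the converse, take $P$ and $W\supset\mathrm D(0,R)$ from the Implementation Lemma. Let $\Phi$ be the closure of the set of univalent maps $\mathbb D\to W$. It is compact, it consists of univalent and constant functions, and it contains all constants in $W$. It is connected by Step 4 of the proof of Lemma 3.2.

We have $P\circ\Phi\subset\Phi$, and a sequence of iterates of $P$ tends to the identity uniformly on $\overline W$. So if $f,g\in\Phi$ and $\operatorname{dist}(f,g)<\varepsilon/2$, then
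$$f,\ P\circ f,\ \dots,\ P^{\circ(n-1)}\circ f,\ g$$
is an $\varepsilon$-chain for a suitable $n$. By connectedness, $\Phi$ is chain transitive. Theorem 1.4(2) now gives a component with $\operatorname{Lim}(V)\circ\psi=\Phi\circ B\supset\mathcal F$. ∎
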